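\documentclass[10pt]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}

\def\TT{\mathbb T}
\def\eps{\varepsilon}
\def\HS{\mathcal H}
\def\Tr{\mathcal T}
\def\MM{\mathcal M}
\def\Reg{\mathcal R}
\def\EE{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Attractors of $C^1$ Anosov diffeomorphisms:\\ the sharp smoothness and a classification on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonatti, Minkov, Okunev and Shilin found a $C^1$ Anosov diffeomorphism of the two-torus with a horseshoe that attracts almost every point. We determine exactly which moduli of continuity the derivative of such a map can have: for instance, $1/|\log t|$ is possible and $o(1/|\log t|)$ is not. For each possible modulus the examples are $C^1$-dense among Anosov diffeomorphisms with one-dimensional unstable bundle, in every dimension. On the two-torus we also describe, up to conjugacy, all limit sets and all statistics that almost every orbit of a $C^1$ Anosov diffeomorphism can have.
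\end{abstract}

\section{Introduction}

Let $F$ be a diffeomorphism of a closed connected manifold. The future of a point $x$ is described by its limit set $\omega(x)$ and by the set $V(x)$ of weak-$*$ accumulation points of the measures
\[
\delta^n_x=\frac1n\sum_{i=0}^{n-1}\delta_{F^i(x)}.
\]
The points with $V(x)=\{\nu\}$ form the \emph{basin} of $\nu$, and $\nu$ is \emph{physical} when this set is not Lebesgue null. For a transitive Anosov diffeomorphism of class $C^2$, almost every point lies in the basin of a single measure, which has full support~\cite{Bow2}. This theory extends to maps whose derivative satisfies the Dini condition (Boukhecham~\cite{Bou}; see also~\cite{DGT}). A $C^1$-generic transitive Anosov diffeomorphism also has a single physical measure (Qiu~\cite{Qiu}).

By a \emph{basic set} we mean a transitive locally maximal compact invariant set, and by a \emph{horseshoe} an infinite totally disconnected basic set. Building on the thick horseshoes of Bowen~\cite{Bow1} and of Robinson and Young~\cite{RY}, Bonatti, Minkov, Okunev and Shilin~\cite{BMOS} constructed a $C^1$ Anosov diffeomorphism of $\TT^2$ with the following property.
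\begin{itemize}
\item[(H)] There are a horseshoe $\HS$ of zero Lebesgue measure and a measure $\nu$ with support $\HS$ such that $V(x)=\{\nu\}$ and $\omega(x)=\HS$ for Lebesgue-a.e.\ $x$.
\end{itemize}
Their proof is a Baire argument in the $C^1$ topology near one specially built map, and it gives no modulus of continuity for the derivative. We ask how smooth such maps can be, how common they are, and what else can take the place of the horseshoe.

A \emph{modulus} is a continuous concave nondecreasing function $\sigma\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A map is $C^{1,\sigma}$ if its derivative has modulus of continuity $O(\sigma)$. Put
\[
\ell(\sigma)=\liminf_{t\to0}\ \frac1{\log\log(1/t)}\int_t^1\frac{\sigma(s)}s\,ds\ \in[0,\infty].
\]

\begin{theorem}\label{t:sharp}
Let $\sigma$ be a modulus.
\begin{enumerate}[\upshape(a)]
\item If $\ell(\sigma)>0$, then every Anosov diffeomorphism with one-dimensional unstable bundle, in particular every Anosov diffeomorphism of $\TT^2$, is a $C^1$-limit of $C^{1,\sigma}$ Anosov diffeomorphisms with property~{\upshape(H)}.
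\item If $\ell(\sigma)=0$, then every transitive $C^{1,\sigma}$ Anosov diffeomorphism has a physical measure with full support whose basin has full Lebesgue measure.
\end{enumerate}
\end{theorem}

\noindent Every torus $\TT^d$, $d\ge2$, has a hyperbolic automorphism with one-dimensional unstable bundle, and all its Anosov diffeomorphisms are transitive. So $\TT^d$ carries a $C^{1,\sigma}$ Anosov diffeomorphism with property (H) if and only if $\ell(\sigma)>0$. This holds when $\sigma(t)=1/|\log t|$ near $0$ and fails when $\sigma(t)=o(1/|\log t|)$. In particular, the threshold is not the Dini condition.

To answer the last question, fix a hyperbolic automorphism $L$ of $\TT^2$; every Anosov diffeomorphism of $\TT^2$ is conjugate to one. Let $\MM$ be the simplex of $L$-invariant probability measures and $h(\mu)$ the entropy. A compact invariant set $\Lambda$ is \emph{chain transitive} if, for every $\eps>0$, any two of its points are joined by an $\eps$-pseudo-orbit lying in $\Lambda$.

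\begin{defin}
A pair $(\Lambda,V)$ is \emph{admissible} if
\begin{itemize}
\item $\Lambda\subset\TT^2$ is a chain transitive compact invariant set;
\item $V\subset\MM$ is a nonempty compact connected set of measures supported in $\Lambda$;
\item the restriction of $h$ to the smallest closed face of $\MM$ containing $V$ is continuous and positive.
\end{itemize}
\end{defin}

\begin{theorem}\label{t:class}
\begin{enumerate}[\upshape(a)]
\item Let $F=HLH^{-1}$ be a $C^1$ Anosov diffeomorphism of $\TT^2$, where $H$ is a homeomorphism. Then the pair $(H^{-1}\omega(x),H^{-1}_*V(x))$ is admissible for Lebesgue-a.e.\ $x$.
\item For every admissible pair $(\Lambda,V)$ there is a $C^1$ Anosov diffeomorphism $F=HLH^{-1}$ of $\TT^2$ such that $\omega(x)=H(\Lambda)$ and $V(x)=H_*V$ for Lebesgue-a.e.\ $x$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:list}
An ergodic measure $\mu\in\MM$ becomes physical for some $C^1$ Anosov diffeomorphism conjugate to $L$ if and only if $h(\mu)>0$. A compact invariant set becomes the limit set of almost every point for some such diffeomorphism if and only if it is chain transitive and has positive topological entropy.
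\end{cor}
\begin{proof}
An ergodic measure is by itself a closed face. Apply Theorem~\ref{t:class} and the variational principle.
\end{proof}

For example, any minimal set of positive entropy can attract almost every point. Almost every orbit can also be dense while the physical measure lives on a horseshoe, or is not ergodic. Taking for $V$ a segment, we will get the following counterpart of Qiu's theorem.

\begin{cor}\label{c:historic}
Every Anosov diffeomorphism with one-dimensional unstable bundle is a $C^1$-limit of Anosov diffeomorphisms for which the sequence $\delta^n_x$ diverges for Lebesgue-a.e.\ $x$. These maps have no physical measure.
\end{cor}

Several ingredients come from earlier work. For \emph{potentials} the logarithmic threshold is known. Pavlov~\cite{Pav} proved that below it the equilibrium state is unique and fully supported. Jiang, Li and Sun~\cite{JLS} characterized, by a ``weak log-log Dini condition'', the moduli that exclude freezing phase transitions over expanding maps. Theorem~\ref{t:sharp}(b) is a short deduction from~\cite{Pav} and~\cite{CCE}, and our potentials are of the type introduced by Hofbauer~\cite{Hof}. The idea of building a smooth structure from a potential is due, for H\"older potentials on $\TT^2$, to Cawley~\cite{Caw}; see also Kucherenko and Quas~\cite{KQ}. Prescribing equilibrium states by convexity arguments goes back to Israel and Phelps~\cite{IP}, and continuity of entropy on a closed face appears in the work of Hedges~\cite{Hed}.

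Equilibrium states alone do not determine $\omega(x)$, nor which of several measures an orbit follows. Most of our work goes into controlling these two things. We do not know whether Theorem~\ref{t:sharp}(a) holds for unstable bundles of higher dimension, or whether Theorem~\ref{t:class} holds on $\TT^d$ for $d\ge3$.

\section{Plan of the paper}

We keep the linear map $L$ and change the way length is measured on its unstable lines. The new length is a \emph{conformal family} of measures, which $L$ expands by a prescribed factor $e^\phi$. These families are introduced in section~\ref{s:families}. There we also state Proposition~\ref{p:model}, which turns a conformal family into the unstable length of a $C^1$ Anosov diffeomorphism, as far as null sets are concerned.

In section~\ref{s:deduction} we state two more propositions and deduce all the results from them. Proposition~\ref{p:freeze} gives a function $\phi$ for which almost every orbit is absorbed by a given basic set; it is proved in section~\ref{s:freeze}. Proposition~\ref{p:chain} makes almost every orbit follow an infinite sequence of basic sets, one after another; it is proved in section~\ref{s:chain}. Proposition~\ref{p:model} is proved in section~\ref{s:model}. The technical lemmas stated in sections~\ref{s:families} and~\ref{s:deduction} are proved in section~\ref{s:technical}.

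Standard facts about hyperbolic sets and H\"older potentials are taken from~\cite{Bow2,KH}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Conformal families}\label{s:families}

\subsection{Notation}
From now on $L$ is a hyperbolic automorphism of $\TT^d$ whose unstable space is a line $\mathbb Re$, with $Le=\pm\lambda e$ and $\lambda>1$. As in~\cite{BMOS}, this direction is called \emph{vertical}, and the stable space $E^s$ is called \emph{horizontal}. The letter $v$ always denotes a horizontal vector. Choose a norm on $E^s$ with $|Lv|\le\theta|v|$, $\theta<1$, and put $|v+ue|=\max(|v|,|u|)$. Let $Q(x,r)$ be the closed ball in this metric and $I(x,r)=\{x+ue:|u|\le r\}$. A set is \emph{saturated} if it is invariant under horizontal translations. On probability measures we fix a weak-$*$ metric $\dist\le1$ that comes from a norm.

For a continuous function $\phi$, write $\|\phi\|=\max|\phi|$ and $S_n\phi=\sum_{i<n}\phi\circ L^i$. The pressure $P_Y(-\phi)$ is the maximum of $h(\mu)-\int\phi\,d\mu$ over invariant measures on $Y$, and $P=P_{\TT^d}$. The maximizing measures are the equilibrium states. Recall that $h$ is affine and upper semicontinuous on $\MM$.

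Fix $\alpha\in(0,1]$. A \emph{potential} is a continuous function $\phi$ with
\[
[\phi]:=\sup_{x,\,v\ne0}|\phi(x+v)-\phi(x)|/|v|^\alpha<\infty .
\]
Only continuity is required in the vertical direction. We have $[\phi\circ L^n]\le\theta^{\alpha n}[\phi]$, so the function
\[
\Delta_\phi(x,v)=\sum_{n\ge0}\bigl(\phi(L^nx)-\phi(L^nx+L^nv)\bigr)
\]
is continuous and $|\Delta_\phi(x,v)|\le K_\phi|v|^\alpha$, where $K_\phi=[\phi]/(1-\theta^\alpha)$.

\subsection{Families and partition sums}
\begin{defin}
A \emph{family} $m$ is a choice of a locally finite Borel measure on each vertical line, not all of them zero. It is \emph{$K$-regular} if $m(A+v)\le e^{K|v|^\alpha}m(A)$ for all $v$ and all Borel subsets $A$ of vertical lines. For a potential $\phi$ put
\[
(\Tr_\phi m)(A)=\int_{LA}e^{-\phi\circ L^{-1}}\,dm .
\]
A family is \emph{$\phi$-conformal} if it is $K$-regular for some $K$ and $\Tr_\phi m=m$.
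\end{defin}

For a Borel set $A\subset\TT^d$ let $m^*(A)=\sup_Im(A\cap I)$, where $I$ runs over vertical segments of length one. Fix an open vertical unit segment $I_0$ and a nonzero continuous function $\chi_0\colon I_0\to[0,1]$ with compact support. Call $m$ \emph{normalized} if $\int\chi_0\,dm=1$.

The horizontal subgroup is dense in $\TT^d$. So, given $r\in(0,1]$, any vertical unit segment is covered by boundedly many translates of any vertical segment of length $r$, by horizontal vectors of bounded length. Hence normalized $K$-regular families satisfy
\begin{equation}\label{e:mass}
c(K,r)\le m(I)\le C(K)\quad\text{for every vertical segment $I$ of length $r$.}
\end{equation}
They therefore form a convex set $\mathcal C_K$ that is compact for vague convergence on each line. It is nonempty, since it contains a multiple of length. It is metrizable, since a regular family is determined by its restriction to one (dense) vertical line.

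For $A\subset\TT^d$ and $n\ge0$ put
\[
Z_n(\phi,A)=2\sup_E\sum_{x\in E}e^{-S_n\phi(x)},\qquad Z_n(\phi)=Z_n(\phi,\TT^d).
\]
Here $E$ runs over subsets of $A$ that lie in a vertical unit segment and whose points are at least $\lambda^{-n}$ apart along it. For $n\ge1$ such sets are $(n,\rho_0)$-separated, with $\rho_0>0$ depending only on $L$: at some time $i<n$ the vertical distance between two of their points lies in $[1/\lambda,1]$. Clearly $Z_n(\phi,A)$ is monotone and subadditive in $A$.

\begin{lem}\label{l:Z}
Let $\phi$ be a potential and $m$ a regular family.
\begin{enumerate}[\upshape(a)]
\item For Borel sets $A$ and $B$,
\begin{align*}
Z_{n+k}(\phi,A\cap L^{-n}B)&\le Z_n(\phi,A)\,Z_k(\phi,B),\\
(\Tr_\phi^nm)^*(A\cap L^{-n}B)&\le Z_n(\phi,A)\,m^*(B).
\end{align*}
\item $\frac1n\log Z_n(\phi)\to P(-\phi)$.
\item If $P(-\phi)=0$ and $\nu$ is the only equilibrium state of $-\phi$, then for each $\eta>0$ the numbers $Z_n(\phi,\{x:\dist(\delta^n_x,\nu)>\eta\})$ decay exponentially.
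\end{enumerate}
\end{lem}

\begin{lem}\label{l:conformal}
Let $\phi$ be a potential.
\begin{enumerate}[\upshape(a)]
\item If $P(-\phi)=0$, a $\phi$-conformal family exists.
\item Every $\phi$-conformal family satisfies $m(A+v)=\int_Ae^{\Delta_\phi(x,v)}dm(x)$. In particular, it is $K_\phi$-regular.
\item If $0<\phi\le p\log\lambda$, a $\phi$-conformal family has no atoms and gives mass at least $ct^p$ to each vertical segment of length $t\le1$.
\item If $\phi$ is positive and H\"older, any two $\phi$-conformal families are proportional.
\end{enumerate}
\end{lem}

We will use three operations on conformal families.
\begin{description}
\item[Restriction.] If $G$ is a saturated $L$-invariant Borel set with $m^*(G)>0$ and $m$ is $\phi$-conformal, then $m|_G$ is $\phi$-conformal. So a behavior of positive measure can always be made almost sure.
\item[Delay.] If $m$ is $\phi'$-conformal and $u$ is a potential, then $e^um$ is conformal for $\phi'+u\circ L-u$. Taking $u=S_T(\phi'-\phi)$, we see that
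\begin{equation}\label{e:delay}
\Tr^T_\phi m=e^um\quad\text{is conformal for}\quad\phi+(\phi'-\phi)\circ L^T .
\end{equation}
This family has the same null sets as $m$.
\item[Limit.] Suppose that $\phi_k\to\phi$ uniformly and $[\phi_k]$ is bounded. Then normalized $\phi_k$-conformal families lie in one $\mathcal C_K$, and each of their limit points is $\phi$-conformal.
\end{description}

\subsection{Models}
\begin{defin}
A \emph{model} of a family $m$ is a $C^1$ Anosov diffeomorphism $F=HLH^{-1}$ of a closed manifold, where $H$ is a homeomorphism such that $H(A)$ is Lebesgue null for every saturated Borel set $A$ with $m^*(A)=0$.
\end{defin}

To control smoothness, let $\Reg(\sigma,p)$ be the space of potentials $\phi$ such that $\phi$ and each function $\Delta_\phi(\cdot,v)$ have modulus of continuity $O(\sigma(t^p))$.

\begin{lem}\label{l:modulus}
For every $\kappa\in(0,1)$,
\begin{equation}\label{e:ell}
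\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\sigma(\kappa^k)=\frac{\ell(\sigma)}{\log(1/\kappa)} .
\end{equation}
If $\ell(\sigma)>0$, then $t^\gamma=O(\sigma(t))$ as $t\to0$ for every $\gamma>0$. In this case, for every $p>0$, the space $\Reg(\sigma,p)$ contains all $\alpha$-H\"older functions and is stable under composition with $L$.
\end{lem}

Let $f\colon M\to M$ be a $C^\infty$ Anosov diffeomorphism with one-dimensional unstable bundle. By the Franks--Newhouse theorem~\cite{Fr,New} it is conjugate to some $L$ as above, and the conjugacy is bi-H\"older. We use it to identify $M$ with $\TT^d$ as a topological space, and $f$ with $L$. Smoothness and Lebesgue measure on $M$ still refer to its own smooth structure. In an adapted metric the function $\phi_f=\log\|Df|_{E^u}\|$ is positive and H\"older, and $P(-\phi_f)=0$. Whenever $f$ is given, we take $\alpha$ so small that $\phi_f$ is $\alpha$-H\"older on $\TT^d$. By the classical formula for the Jacobian of the stable holonomy, the lengths on the unstable leaves of $f$ form a $\phi_f$-conformal family $m_f$.

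\begin{prop}\label{p:model}
\begin{enumerate}[\upshape(a)]
\item If $d=2$ and $\phi$ is a positive potential, every $\phi$-conformal family has a model on $\TT^2$.
\item Let $f$ be as above and $p=(\|\phi_f\|+1)/\log\lambda$. For every $C^1$-neighborhood $\mathcal U$ of $f$ there is $\eps>0$ with the following property. If $\phi$ is a potential with $\|\phi-\phi_f\|\le\eps$, then every $\phi$-conformal family has a model $F\in\mathcal U$, for which $H$ is the conjugacy given by structural stability. If moreover $\ell(\sigma)>0$ and $\phi\in\Reg(\sigma,p)$, then $F$ can be chosen $C^{1,\sigma}$.
\end{enumerate}
\end{prop}

\section{Deduction of the theorems}\label{s:deduction}

We use the following three published results.
\begin{description}
\item[Entropy formula.] Let $F$ be a $C^1$ Anosov diffeomorphism and $J=\log|\det DF|_{E^u}|$. Then $h(\mu)\le\int J\,d\mu$ for all invariant $\mu$ (Ruelle's inequality). For Lebesgue-a.e.\ $x$, equality holds for every $\mu\in V(x)$ \cite{CE,CCE}.
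\item[Pavlov's theorem \cite{Pav}.] Consider an expansive homeomorphism with specification and a continuous function. Suppose that its $n$-th Birkhoff sum varies by at most $G(n)$ on Bowen balls of order $n$ and of a fixed small radius, where $G$ is nondecreasing and $\liminf G(n)/\log n=0$. Then its equilibrium state is unique and has full support.
\item[Katok's theorem {\cite[Supplement]{KH}, \cite{Gel}}.] Let $\mu$ be an ergodic measure of positive entropy of a smooth Anosov diffeomorphism. There are horseshoes whose topological entropy is arbitrarily close to $h(\mu)$ and whose invariant measures all lie in a given neighborhood of $\mu$.
\end{description}

\subsection{The sharp smoothness}
Let $Y$ be a basic set of $L$; we allow $Y=\TT^d$. Let $U$ be a closed neighborhood of $Y$ that is small enough, in a sense depending only on $Y$, and put $W=\bigcap_{n\ge0}L^{-n}U$. Let $g$ be an $\alpha$-H\"older function on $\TT^d$ with $P_Y(-g)=0$. The equilibrium state $\nu$ of $-g$ on $Y$ is unique and has support $Y$. For $\eta>0$ and $1\le R\le T\le\infty$ define the open set of bad points
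\[
B_\eta(R,T)=\{x:\ L^nx\notin U\text{ or }\dist(\delta^n_x,\nu)>\eta\text{ for some integer }n\in[R,T]\}.
\]

\begin{prop}\label{p:freeze}
Let $\eps>P(-g)$, $\ell(\sigma)>0$ and $p>0$. There is a potential $\Phi\in\Reg(\sigma,p)$ with $g\le\Phi\le g+2\eps$ and $P(-\Phi)=0$ such that:
\begin{enumerate}
\item $\sup_TZ_T(\Phi)<\infty$;
\item for each $\eta>0$, the quantity $\beta(R)=\sup_{R\le T<\infty}Z_T(\Phi,B_\eta(R,T))$ tends to $0$ as $R\to\infty$;
\item for each $K$ there is $C$ such that $m^*(W)\le C\,(\Tr^T_\Phi m)^*(Y)$ for all $K$-regular families $m$ and all $T\ge1$.
\end{enumerate}
\end{prop}

\noindent By Lemma~\ref{l:Z}(a), every $\Phi$-conformal family then satisfies
\begin{equation}\label{e:tail}
m^*(B_\eta(R,\infty))\le\beta(R)\,m^*(\TT^d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
After a small perturbation, the given map $f$ is $C^\infty$ and $|\det Df|\ne1$ at some fixed point. Put $\phi^s_f=-\log|\det Df|_{E^s}|$. The H\"older functions $-\phi_f$ and $-\phi^s_f$ have zero pressure and differ at a fixed point, so their equilibrium states differ. Let $\mu_f$ be the one for $-\phi_f$. By upper semicontinuity there are $c_0>0$ and a neighborhood $\mathcal V$ of $\mu_f$ in $\MM$ such that
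\begin{equation}\label{e:gap}
h(\mu)\le\int\phi^s_f\,d\mu-c_0\qquad\text{for }\mu\in\mathcal V.
\end{equation}
Let $\mathcal U$ be any $C^1$-neighborhood of $f$ so small that $\|\phi^s_F\circ H-\phi^s_f\|<c_0$ for $F\in\mathcal U$, where $H$ is the conjugacy close to the identity. Take $\eps$ and $p$ from Proposition~\ref{p:model}(b).

Katok's theorem gives a horseshoe $Y$ with $P_Y(-\phi_f)>-\eps/2$ whose invariant measures lie in $\mathcal V$. Put $g=\phi_f+P_Y(-\phi_f)$. Then $P_Y(-g)=0$ and $P(-g)<\eps/2$. Proposition~\ref{p:freeze}, applied with $\eps/2$, gives $\Phi\in\Reg(\sigma,p)$ with $\|\Phi-\phi_f\|\le\eps$. Let $m$ be a $\Phi$-conformal family and let $F\in\mathcal U$ be a $C^{1,\sigma}$ model of it.

By~\eqref{e:tail}, $m$-almost every point on each vertical line eventually stays in $U$ and has $V(x)=\{\nu\}$. The first property gives $\omega(x)\subset Y$, and the second gives $\omega(x)\supset Y$. Thus the saturated Borel set where $\omega(x)\ne Y$ or $V(x)\ne\{\nu\}$ is $m$-null, and its image under $H$ is Lebesgue null.

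It remains to see that $\HS=H(Y)$ is Lebesgue null. By~\eqref{e:gap} and the choice of $\mathcal U$, no invariant measure on $\HS$ satisfies the entropy formula for $F^{-1}$. So all of $\HS$ lies in the exceptional null set for $F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
Let $F$ be a transitive $C^{1,\sigma}$ Anosov diffeomorphism. It is expansive and has specification. Suppose that the distances $t_i=\dist(F^ix,F^iy)$, $0\le i<n$, are below a small constant. By hyperbolicity, $t_i\le C\kappa^{\min(i,n-i)}$ for a fixed $\kappa<1$.

Let $\gamma_i$ be the distance between $E^u(F^ix)$ and the parallel transport of $E^u(F^iy)$. These numbers are small, since $E^u$ is continuous. For a large fixed $q$, the map $DF^q$ contracts a uniform neighborhood of $E^u$ in the Grassmannian by a factor $1/2$. Also $DF^q$ has modulus $O(\sigma)$. Hence $\gamma_{i+q}\le\gamma_i/2+C\sigma(t_i)$ for $i+q<n$, and summation gives $\sum\gamma_i\le C+C\sum\sigma(t_i)$. For $J=\log|\det DF|_{E^u}|$ we obtain
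\[
\Bigl|\sum_{i<n}\bigl(J(F^ix)-J(F^iy)\bigr)\Bigr|\le C\sum_{i<n}\bigl(\gamma_i+\sigma(t_i)\bigr)\le C+C\sum_{k=1}^n\sigma(\kappa^k).
\]
By~\eqref{e:ell} and Pavlov's theorem, $-J$ has a unique equilibrium state, and it has full support. By the entropy formula, for a.e.\ $x$ every measure in $V(x)$ is an equilibrium state of $-J$.
\end{proof}

\subsection{The classification}
\begin{prop}\label{p:chain}
Let $\Lambda\subset\TT^d$ be a compact invariant set such that every neighborhood of $\Lambda$ contains a basic set containing $\Lambda$. Let $\phi$ be continuous with $P(-\phi)=0$, and let $V$ be a nonempty compact connected set of equilibrium states of $-\phi$ supported in $\Lambda$. Then for every $\eps>0$ there are a potential $\phi_\infty$ with $\|\phi_\infty-\phi\|\le\eps$ and a $\phi_\infty$-conformal family $m$ such that $\omega(x)=\Lambda$ and $V(x)=V$ outside a saturated Borel set $A$ with $m^*(A)=0$.
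\end{prop}

Two lemmas supply the hypotheses.

\begin{lem}\label{l:basic}
If $d=2$ and $\Lambda$ is chain transitive, every neighborhood of $\Lambda$ contains a basic set containing $\Lambda$.
\end{lem}

\begin{lem}\label{l:convex}
Let $\mathcal F$ be a closed face of $\MM$. Let $u\colon\MM\to[a,b]$ be convex and upper semicontinuous, and suppose that $u|_{\mathcal F}$ is affine and continuous. Then for each $\eps>0$ there is a continuous function $r\colon\TT^d\to(a-\eps,b+\eps)$ such that $\int r\,d\mu\ge u(\mu)$ on $\MM$, with equality on $\mathcal F$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:class}]
(a) For every $x$, the set $\omega(x)$ is chain transitive, and $V(x)$ is a nonempty compact set of invariant measures on it. The set $V(x)$ is connected because $\dist(\delta^n_x,\delta^{n+1}_x)\to0$. The function $h(\mu)-\int J\,d\mu$ is affine, upper semicontinuous and nonpositive, so its zero set is a closed face. On this face $h(\mu)=\int J\,d\mu$ is continuous and positive. By the entropy formula the face contains $V(x)$ for a.e.\ $x$.

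(b) Let $\mathcal F$ be the smallest closed face containing $V$, and $a=\min_{\mathcal F}h>0$. Lemma~\ref{l:convex} with $u=\max(h,a)$ gives a continuous $\phi>0$ such that $P(-\phi)=0$ and $\mathcal F$ consists of equilibrium states of $-\phi$. By Lemma~\ref{l:basic} we may apply Proposition~\ref{p:chain} with $\eps<\min\phi$. The resulting family has a model on $\TT^2$ by Proposition~\ref{p:model}(a), and this model is the required map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:historic}]
We may assume that $f$ is $C^\infty$. Given $\mathcal U$, take $\eps$ from Proposition~\ref{p:model}(b). Katok's theorem gives an ergodic measure $\nu$ on a horseshoe with $h(\nu)-\int\phi_f\,d\nu>-\eps/4$. The segment $V$ joining $\nu$ to the equilibrium state $\mu_f\ne\nu$ of $-\phi_f$ is a closed face. Apply Lemma~\ref{l:convex} to this face and to $u(\mu)=\max(h(\mu)-\int\phi_f\,d\mu,-\eps/4)$. We get $\phi=\phi_f+r$ with $\|r\|\le\eps/2$ such that $P(-\phi)=0$ and $V$ consists of equilibrium states. Proposition~\ref{p:chain}, with $\Lambda=\TT^d$ and $\eps/2$, gives a family that has a model $F\in\mathcal U$. For this map $V(x)=H_*V$ almost everywhere.
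\end{proof}

\section{The potential \texorpdfstring{$\Phi$}{Phi} exists}\label{s:freeze}

In this section we prove Proposition~\ref{p:freeze}. We add to $g$ a small penalty, which an orbit pays at every step before it leaves $U$.

\subsection{Standard properties of basic sets}
Fix a small $\rho<\min(\rho_0,1)/4$, depending only on $Y$, such that balls of radius $2\lambda\rho$ are embedded and the following two properties hold.
\begin{itemize}
\item \emph{Product structure.} If $y$ and $y+v+ue$ belong to $Y$ and $|v|,|u|\le2\rho$, then $y+v$ and $y+ue$ belong to $Y$.
\item \emph{Gibbs property.} For $y\in Y$, the Bowen ball $\mathcal B_n(y)=\bigcap_{i<n}L^{-i}Q(L^iy,\rho)$ satisfies $c\le\nu(\mathcal B_n(y))\,e^{S_ng(y)}\le C$, and $S_ng$ varies by at most $C$ on it.
\end{itemize}
The smallness required of $U$ is that $\bigcap_{n\in\mathbb Z}L^nU=Y$ and that every finite or infinite forward orbit segment in $U$ be $\rho$-shadowed by an orbit in $Y$. In particular, each point of $W$ has the form $z+v$ with $z\in Y$ and $|v|\le\rho$.

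Orbit segments in $U$ that are $(n,\rho_0)$-separated are shadowed by points of $Y$ with disjoint Bowen balls. So the Gibbs property gives
\begin{equation}\label{e:inside}
Z_n\Bigl(g,\bigcap_{i<n}L^{-i}U\Bigr)\le C_0\qquad\text{for all }n\ge0.
\end{equation}

\subsection{Construction of \texorpdfstring{$\Phi$}{Phi}}
We have $\eps>P(-g)\ge0$. By Lemma~\ref{l:Z}(b) we can fix $n_0\ge1$ such that
\[
C_0Z_{n_0}(g)\sum_{n\ge n_0}e^{-\eps n}<\frac12 .
\]
Put $a_n=\min(\eps,\Gamma\sigma(\lambda^{-3pn}))$, where $\Gamma$ is a large constant. This sequence is positive, nonincreasing, and tends to zero. By~\eqref{e:ell}, the series $\sum_ne^{-(a_1+\dots+a_n)}$ converges when $\Gamma$ is large. As $\Gamma\to\infty$ its terms decrease to $e^{-\eps n}$. So, by dominated convergence, we can fix $\Gamma$ with
\begin{equation}\label{e:half}
C_0Z_{n_0}(g)\sum_{n\ge n_0}e^{-(a_1+\dots+a_n)}\le\frac12 .
\end{equation}

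Choose $r>0$ such that $U$ contains the $3r$-neighborhood of $Y$. Let $\chi\colon\TT^d\to[0,1]$ be a Lipschitz function equal to $0$ where $\dist(x,Y)\le r$ and to $1$ where $\dist(x,Y)\ge2r$. Put
\[
\psi_0=\sup_{n\ge1}\,a_n\,\chi\circ L^n,\qquad
\psi(x)=\text{the mean of $\psi_0(x+v)$ over $|v|\le r$},\qquad
\Phi=g+2\psi .
\]
Since $L$ contracts horizontal vectors,
\begin{equation}\label{e:psi}
0\le\psi\le\eps,\qquad\psi|_Y=0,\qquad\psi(x)\ge a_n\ \text{ whenever $n\ge1$ and $L^nx\notin U$.}
\end{equation}

Let us check that $\psi\in\Reg(\sigma,p)$. The function $\psi_0$, and hence $\psi$, has modulus of continuity $w(t)=\sup_na_n\min(1,C\lambda^nt)$. For $t\le\lambda^{-2N}$ this is at most $C\lambda^{-N}+a_N$. The difference $\psi(x)-\psi(x+v)$ is the integral of $\psi_0(x+\cdot)$ against a signed measure on $E^s$ that does not depend on $x$ and has total variation at most $C|v|$. Therefore $[\psi]<\infty$, and this difference has modulus $C|v|w(t)$ as a function of $x$. For $\lambda^{-3N-3}<t\le\lambda^{-3N}$, the modulus of $\Delta_\psi(\cdot,v)$ is thus at most
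\[
C|v|\sum_{n\ge0}\theta^nw(\lambda^nt)\le C|v|\bigl(\lambda^{-N}+a_N+\theta^N\bigr).
\]
By concavity, $a_N\le C\sigma(t^p)$. The other two terms are bounded by positive powers of $t$, up to constants, so they are $O(\sigma(t^p))$ by Lemma~\ref{l:modulus}. Hence $\psi$ and $\Phi$ belong to $\Reg(\sigma,p)$.

\subsection{Properties 1 and 2}
Put $\Phi'=g+\psi\le\Phi$ and $\tau(x)=\inf\{n\ge n_0:L^nx\notin U\}$. By Lemma~\ref{l:Z}(a) and~\eqref{e:inside},
\[
Z_n(g,\{\tau\ge n\})\le C_0Z_{n_0}(g)\qquad\text{for }n\ge n_0.
\]
In particular, $C_1=\sup_{n\ge0}Z_n(\Phi',\{\tau>n\})$ is finite. On $\{\tau=n\}$ we have $S_n\psi\ge a_1+\dots+a_n$ by~\eqref{e:psi}. So, by~\eqref{e:half}, the numbers $p_n=Z_n(\Phi',\{\tau=n\})$ satisfy $\sum p_n\le1/2$. Put
\[
q_0=1,\qquad q_n=\sum_{j\ge1}\ \sum_{n_1+\dots+n_j=n}p_{n_1}\cdots p_{n_j}.
\]
Then $\sum q_n\le2$.

For a point $x$ define the times $t_0=0$ and $t_{j+1}=t_j+\tau(L^{t_j}x)$. Fix $T$, and let $X_n$ be the set of points for which the last of these times in $[0,T]$ equals $n$. Splitting $X_n$ according to the earlier times and using Lemma~\ref{l:Z}(a), we get $Z_T(\Phi',X_n)\le C_1q_n$. Hence $Z_T(\Phi)\le Z_T(\Phi')\le2C_1$, which is property~1. If $x\in X_n$ and $L^ix\notin U$ for some $i\in[R,T]$, then $n>R-n_0$. Therefore
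\begin{equation}\label{e:exit}
Z_T\bigl(\Phi,\{x:L^ix\notin U\text{ for some }i\in[R,T]\}\bigr)\le C_1\sum_{n>R-n_0}q_n .
\end{equation}

By Lemma~\ref{l:Z}(b) we have $P(-\Phi')\le0$. So every invariant measure satisfies
\[
h(\mu)-\int\Phi\,d\mu\le-\int\psi\,d\mu\le0 .
\]
For $\mu=\nu$ the left side is zero, so $P(-\Phi)=0$. Any equilibrium state of $-\Phi$ has $\int\psi\,d\mu=0$. By~\eqref{e:psi} it lives on $U$, hence on $Y$, and so it equals $\nu$. By Lemma~\ref{l:Z}(a) and property~1, the rest of $B_\eta(R,T)$ contributes to $Z_T$ at most
\[
2C_1\sum_{n\ge R}Z_n\bigl(\Phi,\{x:\dist(\delta^n_x,\nu)>\eta\}\bigr).
\]
This tends to zero by Lemma~\ref{l:Z}(c). Together with~\eqref{e:exit}, it gives property~2.

\subsection{Property 3}
Here the constants may depend on $K$, but not on $m$ or $T$.

Consider a vertical segment $I$ of length $\rho$ containing a point $z+v\in W$, with $z\in Y$ and $|v|\le\rho$. Any point $z+v+ue$ of $W\cap I$ also has the form $z'+v'$ with $z'\in Y$, $|v'|\le\rho$. The product structure then gives $z+ue\in Y$. Thus $(W\cap I)-v\subset Y\cap I(z,\rho)$. By regularity there is therefore a point $z\in Y$ with
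\begin{equation}\label{e:z}
m(Y\cap I(z,\rho))\ge c\,m^*(W).
\end{equation}

The measure $\nu(Q(z,\rho/2))$ is bounded below uniformly in $z\in Y$, and $Y$ is covered by finitely many such balls. Since $\nu$ is invariant, there is $y_0\in Y$ such that
\[
X=Y\cap Q(y_0,\rho/2)\cap L^{-T}Q(z,\rho/2)\quad\text{has}\quad\nu(X)\ge c .
\]
Let $E$ be the set of $y\in Y\cap I(y_0,\rho)$ such that $L^Ty=z+v_y$ with $|v_y|\le\rho$. We claim that the balls $\mathcal B_T(y)$, $y\in E$, cover $X$. Let $x=y_0+v+ue\in X$ and $L^Tx=z+v'+u'e$, with all four components at most $\rho/2$. The product structure gives first $x-v\in Y$, and then $z+v'-L^Tv\in Y$. The $T$-th preimage of the last point is $y=x-v-L^{-T}(u'e)$. It lies in $E$, and $x\in\mathcal B_T(y)$. This proves the claim, and the Gibbs property yields $\sum_{y\in E}e^{-S_Tg(y)}\ge c$.

The segments $I(L^Ty,\rho)$, $y\in E$, are disjoint, and their $T$-th preimages lie in $I(y_0,2\rho)$. By the product structure, translation by $v_y$ maps $Y\cap I(z,\rho)$ into $Y\cap I(L^Ty,\rho)$. Since $\Phi=g$ on $Y$,
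\[
(\Tr^T_\Phi m)\bigl(Y\cap I(y_0,2\rho)\bigr)\ge c\sum_{y\in E}e^{-S_Tg(y)}\,m\bigl(Y\cap I(L^Ty,\rho)\bigr)\ge c\,m\bigl(Y\cap I(z,\rho)\bigr).
\]
With~\eqref{e:z} this gives property~3, and Proposition~\ref{p:freeze} is proved.

\section{Following a sequence of basic sets}\label{s:chain}

In this section we prove Proposition~\ref{p:chain}. We choose potentials $\Phi_k$ that drive orbits to smaller and smaller basic sets, and let $\Phi_k$ act during the $k$-th of a sequence of long time intervals. By~\eqref{e:delay}, this time-dependent rule is conformal for a single potential.

\subsection{The potentials \texorpdfstring{$\Phi_k$}{Phi-k}}
\begin{lem}\label{l:approx}
Let $\phi$ be continuous with $P(-\phi)=0$, and let $\mu$ be an equilibrium state of $-\phi$ supported in a basic set $Y$. There are smooth functions $g$ with $P_Y(-g)=0$, arbitrarily close to $\phi$, such that the equilibrium state of $-g$ on $Y$ is arbitrarily close to $\mu$.
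\end{lem}
\begin{proof}
Every invariant measure on a basic set is a limit of ergodic measures on this set whose entropies converge to its entropy (\cite{EKW}, applied to a mixing component of an iterate). So for small $t>0$ there is an ergodic $\mu'$ on $Y$ with $\dist(\mu',\mu)<t$ and $h(\mu')-\int\phi\,d\mu'>-t^2$. Lemma~\ref{l:convex} with $\mathcal F=\{\mu'\}$ gives $r$ such that $\|r\|\le2$, $\int r\,d\mu'=0$ and $\int r\,d\nu\ge\dist(\nu,\mu')$ for all $\nu\in\MM$.

Take a smooth $g$ with $\|g-\phi-tr\|<t^2$, and let $\nu$ be the equilibrium state of $-g$ on $Y$. Then
\[
-2t^2\le h(\mu')-\int g\,d\mu'\le P_Y(-g)=h(\nu)-\int g\,d\nu\le t^2-t\dist(\nu,\mu').
\]
Hence $\dist(\nu,\mu)\le4t$ and $|P_Y(-g)|\le2t^2$. Replace $g$ by $g+P_Y(-g)$.
\end{proof}

Since $V$ is compact and connected, there is a sequence $\mu_k\in V$ with $\dist(\mu_k,\mu_{k+1})\to0$ that accumulates at every point of $V$. Choose basic sets $Y_k\supset\Lambda$ with small closed neighborhoods $U_k$ such that $U_{k+1}\subset U_k$ and $\bigcap U_k=\Lambda$. Put $W_k=\bigcap_{n\ge0}L^{-n}U_k$, and note that $Y_{k+1}\subset W_k$.

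Apply Lemma~\ref{l:approx} to $\mu_k$ and $Y_k$, and then Proposition~\ref{p:freeze} with any permitted $\sigma$ and $p$. Since $P(-g)\le\|g-\phi\|$, we get potentials $\Phi_k$ and measures $\nu_k$ with support $Y_k$ such that
\[
\|\Phi_k-\phi\|\le2^{-k-1}\eps,\qquad\dist(\nu_k,\mu_k)\le1/k .
\]
Choose $\eta_k\le1/k$ so small that every probability measure within $\eta_k$ of $\nu_k$ charges each ball $Q(y,1/k)$, $y\in Y_k$. Let $B_k(R,T)$ and $\beta_k(R)$ be the bad sets and the function of Proposition~\ref{p:freeze} for these data and $\eta=\eta_k$.

\subsection{Choice of the times}
Put $K_k=([\Phi_k]+1)/(1-\theta^\alpha)$. Let $C_k\ge1$ be an upper bound in property~1 for $\Phi_k$ that also serves as the constant in property~3 for $K=\max(K_k,K_{k+1})$. Put $A_k=1+C_k^2$. By~\eqref{e:mass} we can fix $\gamma_1\in(0,1)$ with
\begin{equation}\label{e:gamma}
\gamma_1\,m^*(\TT^d)\le1/2\qquad\text{for all }m\in\mathcal C_{K_1}.
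\end{equation}
Put $\gamma_{k+1}=\gamma_k/(2C_k^2)$, and choose $R_k\ge1$ with $\beta_k(R_k)\le\gamma_k/(4C_kA_kA_{k+1})$.

Finally, put $N_1=0$ and $N_{k+1}=N_k+T_k$, where the integers $T_k\ge R_k$ are chosen successively so large that
\begin{equation}\label{e:T}
T_k\ge k(N_k+R_{k+1}),\qquad
\theta^{\alpha T_k}[\Phi_{k+1}-\Phi_k]\le2^{-k},\qquad
e^{R_{k+1}\|\Phi_k\|}\beta_k(T_k)\le\frac{\gamma_k}{4C_kA_{k+1}} .
\end{equation}
The bad set of the $k$-th interval is
\[
B_k=B_k(R_k,T_k)\cup B_k(T_k,T_k+R_{k+1}).
\]
Its second part covers the beginning of the next interval, before $\Phi_{k+1}$ has taken effect. The definition of $Z_n$ gives $Z_T(\Phi,A)\le e^{R\|\Phi\|}Z_{T+R}(\Phi,A)$. Hence
\begin{equation}\label{e:Bk}
Z_{T_k}(\Phi_k,B_k)\le\frac{\gamma_k}{2C_kA_{k+1}} .
\end{equation}

\subsection{Induction}
Fix $l$. Let $m_{l,l}$ be a $\Phi_l$-conformal family and $\EE_{l,l}=B_l(R_l,\infty)$. For $k=l-1,\dots,1$ put
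\[
m_{k,l}=\Tr_{\Phi_k}^{T_k}m_{k+1,l},\qquad\EE_{k,l}=B_k\cup L^{-T_k}\EE_{k+1,l}.
\]
By~\eqref{e:delay}, the family $m_{k,l}$ is conformal for
\[
\phi_{k,l}=\Phi_k+\sum_{i=k+1}^l(\Phi_i-\Phi_{i-1})\circ L^{N_i-N_k}.
\]
By~\eqref{e:T} we have $[\phi_{k,l}]\le[\Phi_k]+1$, so $m_{k,l}$ is $K_k$-regular. Since the sets $U_i$ decrease, the orbit of a point outside $\EE_{k,l}$ lies in $U_k$ at all times $n\ge R_k$. Thus
\begin{equation}\label{e:cover}
\TT^d=\EE_{k,l}\cup L^{-T_k}W_k .
\end{equation}

\begin{lem}\label{l:induction}
For $1\le k\le l$,
\[
m_{k,l}^*(\EE_{k,l})\le\gamma_k\,m_{k,l}^*(Y_k),\qquad m_{k,l}^*(\TT^d)\le A_k\,m_{k,l}^*(Y_k).
\]
\end{lem}
\begin{proof}
We drop the second index and use downward induction on $k$. By~\eqref{e:tail},
\[
m_l^*(\EE_l)\le(\gamma_l/A_l)\,m_l^*(\TT^d).
\]
Since $m_l=\Tr_{\Phi_l}^{T_l}m_l$, Lemma~\ref{l:Z}(a) and properties~1 and~3 give $m_l^*(L^{-T_l}W_l)\le C_l\,m_l^*(W_l)\le C_l^2\,m_l^*(Y_l)$. So~\eqref{e:cover} yields $(1-1/A_l)\,m_l^*(\TT^d)\le C_l^2\,m_l^*(Y_l)$. This is the second inequality for $k=l$, and the first one follows from it.

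Suppose that both inequalities hold for $k+1$, and put $s=m_{k+1}^*(W_k)$. The inclusion $Y_{k+1}\subset W_k$ and property~3 give
\[
m_{k+1}^*(Y_{k+1})\le s\le C_k\,m_k^*(Y_k).
\]
By Lemma~\ref{l:Z}(a), the induction hypothesis and~\eqref{e:Bk},
\[
m_k^*(\EE_k)\le Z_{T_k}(\Phi_k,B_k)\,A_{k+1}s+C_k\gamma_{k+1}s\le\gamma_ks/C_k\le\gamma_k\,m_k^*(Y_k).
\]
Then~\eqref{e:cover} gives $m_k^*(\TT^d)\le m_k^*(\EE_k)+C_ks\le A_k\,m_k^*(Y_k)$.
\end{proof}

\subsection{Passing to the limit}
As $l\to\infty$, the potentials $\phi_{1,l}$ converge uniformly to a potential $\phi_\infty$, and
\[
\|\phi_\infty-\phi\|\le2\sum_k\|\Phi_k-\phi\|\le\eps.
\]
Normalize the families $m_{1,l}$ and let $m$ be a limit point. It is $\phi_\infty$-conformal.

The open set $\bigcup_{k<j}L^{-N_k}B_k$ lies in $\EE_{1,l}$ for $l\ge j$. By Lemma~\ref{l:induction} and~\eqref{e:gamma}, its intersection with $I_0$ has mass at most $1/2$ for the normalized $m_{1,l}$, and therefore for $m$. Let $j\to\infty$ and recall that $m(I_0)\ge1$. We find that the closed set
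\[
X=\TT^d\setminus\bigcup_{k\ge1}L^{-N_k}B_k\quad\text{satisfies}\quad m(X\cap I_0)\ge1/2.
\]

Let $x\in X$ and $x_k=L^{N_k}x$. The orbit of $x$ lies in $U_k$ from time $N_k+R_k$ on, so $\omega(x)\subset\Lambda$. Also
\begin{equation}\label{e:stat}
\dist(\delta^n_{x_k},\nu_k)\le\eta_k\qquad\text{for }R_k\le n\le T_k.
\end{equation}
By the choice of $\eta_k$, the orbit of $x_k$ passes within $1/k$ of every point of $Y_k\supset\Lambda$. Hence $\omega(x)=\Lambda$.

By~\eqref{e:T} we have $N_k/T_k\to0$ and $R_k/N_k\to0$. The first relation and~\eqref{e:stat} give $\dist(\delta_x^{N_{k+1}},\mu_k)\to0$. For $1\le n\le T_k$, the measure $\delta_x^{N_k+n}$ is a convex combination of $\delta_x^{N_k}$ and $\delta^n_{x_k}$. The former is close to $\mu_{k-1}$, and so to $\mu_k$. The latter is close to $\mu_k$ if $n\ge R_k$, and has weight at most $R_k/N_k$ otherwise. Thus $\dist(\delta_x^{N_k+n},\mu_k)\to0$ uniformly in these $n$, and $V(x)=V$.

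The $\sigma$-compact set $G=\bigcup_{n\in\mathbb Z}L^nX+E^s$ is saturated and invariant, and all its points have $\omega(x)=\Lambda$ and $V(x)=V$. The restriction $m|_G$ is the family required in Proposition~\ref{p:chain}.

\section{Models exist}\label{s:model}

In this section we prove Proposition~\ref{p:model}. For part (a) we take $M=\TT^2$ and $f=L$.

\subsection{The atlas of a conformal family}
The stable foliation of $f$ has codimension one, so it is $C^1$ with H\"older derivative~\cite{Has}. Fix a smooth one-dimensional foliation $\mathcal N$ transverse to it; in part (a), take the vertical foliation. Cover $M$ by finitely many small product boxes $O_i$ for these two foliations. Let $\pi_i$ be the projection of $O_i$ along stable plaques onto an unstable arc with a marked point. We get charts $\xi_i=(X_i,y_i)$ with H\"older derivatives, where $X_i$ is smooth and constant on the plaques of $\mathcal N$, and $y_i(x)$ is the signed length of the arc from the marked point to $\pi_i(x)$.

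Let $m$ be $\phi$-conformal, with $\phi>0$. Let $y_i^m(x)$ be the signed $m$-measure of the same arc. By Lemma~\ref{l:conformal}(c), the map $\xi_i^m=(X_i,y_i^m)$ is a homeomorphism onto an open set. Let $n\in\{0,1\}$. Locally on $O_i\cap f^{-n}O_j$ we have $\pi_j\circ f^n=L^n\circ\pi_i+v$ with a constant horizontal vector $v$. By conformality and Lemma~\ref{l:conformal}(b),
\begin{equation}\label{e:b}
y_j^m\circ f^n=b\circ y_i^m,\qquad|b'(y_i^m(z))|=\exp\bigl(n\phi(z)+\Delta_\phi(L^nz,v)\bigr),
\end{equation}
where $b$ is monotone and $z$ ranges over the unstable arc. So $b$ is a $C^1$ diffeomorphism. The case $n=0$ shows that the charts $\xi_i^m$ form a $C^1$ atlas. Denote the resulting manifold by $M_m$. The function $y_i^m$ carries $m$ to length, so a saturated set with $m^*(A)=0$ is Lebesgue null in $M_m$.

Suppose in addition that $\phi\le p\log\lambda$ and $\phi\in\Reg(\sigma,p)$. If $z$ and $z'$ are at vertical distance $t$, then $t^p\le C|y_i^m(z)-y_i^m(z')|$ by Lemma~\ref{l:conformal}(c). So by~\eqref{e:b} all the maps $b$, and hence the atlas, are $C^{1,\sigma}$.

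\subsection{Proof of (a)}
Here $L$ preserves both foliations, so by~\eqref{e:b} it is a $C^1$ diffeomorphism of $M_m$. Measure horizontal vectors as before, and vertical vectors by $m$. By Lemma~\ref{l:conformal}(b) this is a continuous norm on the tangent bundle of $M_m$. In this norm $L$ contracts horizontal vectors, and it expands vertical ones by $e^\phi>1$. So $L$ is Anosov on $M_m$. A $C^1$ surface homeomorphic to $\TT^2$ is diffeomorphic to it. If $H\colon M_m\to\TT^2$ is a $C^1$ diffeomorphism, then $HLH^{-1}$ is a model of $m$.

\subsection{Proof of (b)}
Let $\phi_k\to\phi_f$ uniformly, and let $m_k$ be $\phi_k$-conformal. It suffices to construct, for large $k$, models $F_k$ of $m_k$ that tend to $f$ in $C^1$ and have the stated properties.

\emph{Step 1: convergence of the atlases.} By~\eqref{e:delay} we may replace $\phi_k$ by $\phi_f+(\phi_k-\phi_f)\circ L^T$ with $T=T(k)$ large. This preserves the null sets of $m_k$, the distance to $\phi_f$ and, by Lemma~\ref{l:modulus}, membership in $\Reg(\sigma,p)$. So we may assume that $[\phi_k]\le[\phi_f]+1$ and $0<\phi_k\le p\log\lambda$. Then $\Delta_{\phi_k}(\cdot,v)\to\Delta_{\phi_f}(\cdot,v)$ uniformly. After rescaling, $m_k\to m_f$ by Lemma~\ref{l:conformal}(d).

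Write $y_i^k$, $\xi_i^k$, $b_k$ for the objects attached to $m_k$. Since $m_f$ has no atoms, $\xi_i^k\to\xi_i$ uniformly. By~\eqref{e:b}, the maps $b_k$ converge in $C^1$ to those of $m_f$. Here and below, convergence is on compact subsets of the domains. Hence the maps $\vartheta_i^k=\xi_i^{-1}\circ\xi_i^k$ tend to the identity uniformly, and the maps $\vartheta_j^k\circ(\vartheta_i^k)^{-1}$ tend to the identity in $C^1$.

\emph{Step 2: gluing.} Embed $M$ in a Euclidean space and let $\Pi$ be a smooth retraction of a tubular neighborhood onto $M$. Take a smooth partition of unity $(\zeta_j)$ subordinate to $(O_j)$, and put
\[
\Theta_k=\Pi\circ\frac{\sum_j(\zeta_j\circ\vartheta_j^k)\,\vartheta_j^k}{\sum_j\zeta_j\circ\vartheta_j^k}\colon\ M_{m_k}\to M .
\]
This map is as smooth as the atlas, and it tends to the identity uniformly. By Step~1, the maps $\Theta_k\circ(\vartheta_i^k)^{-1}$ tend to the identity in $C^1$. So for large $k$ the map $\Theta_k$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism. Moreover, the functions $\tilde y_i^k=y_i^k\circ\Theta_k^{-1}$ tend to $y_i$ in $C^1$. Their level sets are the plaques of the foliation $\mathcal W_k$ obtained by applying $\Theta_k$ to the stable foliation.

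\emph{Step 3: the map $F_k$.} Let $F_k(x)$ be the point where the plaque of $\mathcal N$ through $f(x)$ meets the plaque of $\mathcal W_k$ through $\Theta_kf\Theta_k^{-1}(x)$. In coordinates,
\[
X_j\circ F_k=X_j\circ f,\qquad\tilde y_j^k\circ F_k=b_k\circ\tilde y_i^k,
\]
where $b_k$ is given by~\eqref{e:b} with $n=1$. The charts $(X_j,\tilde y_j^k)$ tend to $\xi_j$ in $C^1$, so $F_k\to f$ in $C^1$. If $\ell(\sigma)>0$ and $\phi_k\in\Reg(\sigma,p)$, then all maps in these formulas are $C^{1,\sigma}$, and so is $F_k$. Here we use Lemma~\ref{l:modulus} for the maps with H\"older derivative. For large $k$, structural stability shows that $F_k$ is Anosov and $F_k=H_kLH_k^{-1}$, where $H_k$ tends to the identity.

\emph{Step 4: null sets.} By construction, $G_k=\Theta_k^{-1}F_k\Theta_k$ has the form $G_k(x)=Lx+v_k(x)$, where $v_k$ is horizontal and tends to zero uniformly. So $G_k^n(x)$ stays within $\sup|v_k|/(1-\theta)$ of $L^nx$ for all $n\ge0$. Consequently the orbit
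\[
L^n(H_k^{-1}\Theta_kx)=H_k^{-1}\Theta_kG_k^n(x)
\]
stays close to $L^nx$ for all $n\ge0$, which means that $H_k^{-1}\Theta_kx\in x+E^s$. Thus $H_k(A)=\Theta_k(A)$ for every saturated set $A$. If $m_k^*(A)=0$, this set is Lebesgue null, because $\Theta_k\colon M_{m_k}\to M$ is a diffeomorphism. So $F_k$ is a model of $m_k$, and Proposition~\ref{p:model} is proved.

\section{Proofs of the technical lemmas}\label{s:technical}

\begin{proof}[Proof of Lemma~\ref{l:Z}]
(a) Cut a vertical unit segment into consecutive pieces $I_j$ of length $\lambda^{-n}$; the last one may be shorter. Treating even and odd $j$ separately, we get $\sum_j\sup_{A\cap I_j}e^{-S_n\phi}\le Z_n(\phi,A)$. Each $L^nI_j$ lies in a unit segment, and both inequalities follow.

(b) Since $L$ is expansive, the pressure is computed from $(n,\rho)$-separated sets for any small fixed $\rho$. This gives the upper bound. Conversely, cover $\TT^d$ by finitely many balls of diameter less than $\rho$. Project an $(n,\rho)$-separated subset of one ball horizontally onto the vertical axis of this ball. The images are at least $\rho\lambda^{-n}$ apart, so they split into $\lceil1/\rho\rceil$ sets allowed in the definition of $Z_n$. By uniform continuity, the projection changes $S_n\phi$ by $o(n)$. This gives the lower bound.

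(c) Cover the set of probability measures at distance at least $\eta$ from $\nu$ by finitely many closed balls $\mathcal K$ not containing $\nu$. Let $E_n$ be $(n,\rho_0)$-separated sets of points with $\delta^n_x\in\mathcal K$, and average the measures $\delta^n_x$, $x\in E_n$, with weights proportional to $e^{-S_n\phi(x)}$. As in the proof of the variational principle~\cite[Theorem 9.10]{Wal}, some limit point $\mu\in\MM$ of these averages satisfies
\[
\limsup\frac1n\log\sum_{x\in E_n}e^{-S_n\phi(x)}\le h(\mu)-\int\phi\,d\mu .
\]
The ball $\mathcal K$ is convex, so $\mu\ne\nu$ and the right side is negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:conformal}]
(a) If $m$ is $K$-regular, then $\Tr_\phi m$ is $(\theta^\alpha K+[\phi])$-regular. So $\Tr_\phi$ followed by normalization is a continuous self-map of $\mathcal C_{K_\phi}$. The Schauder--Tychonoff theorem gives $m$ with $\Tr_\phi m=am$, $a>0$. By Lemma~\ref{l:Z}(a), $a^n\le Z_n(\phi)$.

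Conversely, let $E$ be as in the definition of $Z_n$. The open vertical segments of length $\lambda^{-n}$ centered at the points $x\in E$ are disjoint and lie in a segment of length two. By~\eqref{e:mass}, each has $\Tr_\phi^nm$-mass at least $e^{-S_n\phi(x)-o(n)}$. Hence $a^n\ge e^{-o(n)}Z_n(\phi)$. By Lemma~\ref{l:Z}(b), $a=e^{P(-\phi)}=1$.

(b) Let $m$ be $K$-regular. We have $m(A+v)=\int_{L^nA+L^nv}e^{-S_n\phi\circ L^{-n}}dm$. Up to a factor between $e^{-K|L^nv|^\alpha}$ and $e^{K|L^nv|^\alpha}$, this equals
\[
\int_{L^nA}e^{-S_n\phi(L^{-n}z+v)}\,dm(z)=\int_Ae^{S_n\phi(x)-S_n\phi(x+v)}\,dm(x).
\]
Now let $n\to\infty$.

(c) The masses $m(\{L^nx\})=e^{S_n\phi(x)}m(\{x\})$ are bounded, so $m(\{x\})=0$. For a segment $I$ of length $t$, take the least $n\ge0$ with $\lambda^nt\ge1$. Then $m(I)\ge\lambda^{-pn}m(L^nI)\ge ct^p$.

(d) By~\eqref{e:mass} and the H\"older property, a normalized $\phi$-conformal family gives a segment of length $\lambda^{-n}$ through $x$ a mass between $ce^{-S_n\phi(x)}$ and $Ce^{-S_n\phi(x)}$. So each $\phi$-conformal family dominates a positive multiple of any other. Given $m$ and $m'$, let $a$ be the largest number with $m\ge am'$. If $m-am'$ were nonzero, it would be $\phi$-conformal by (b), and would dominate a positive multiple of $m'$. This contradicts the choice of $a$.
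\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:modulus}]
By monotonicity, $\log(1/\kappa)\sum_{k=1}^n\sigma(\kappa^k)=\int_{\kappa^n}^1\sigma(s)\,ds/s+O(1)$. Also $\log\log\kappa^{-n}=\log n+O(1)$. This gives~\eqref{e:ell}.

Let $\ell(\sigma)>0$, $s_n=\sigma(2^{-n})$ and $N=n+\lceil1/s_n\rceil$. For large $n$,
\[
c\log(1/s_n)\le c\log N\le\sum_{k\le N}s_k\le\sum_{k\le n}s_k+2=o(n).
\]
So $s_n\ge e^{-o(n)}$, and $t^\gamma=O(\sigma(t))$ for every $\gamma>0$.

If $\phi$ is $\alpha$-H\"older, the $n$-th term of $\Delta_\phi(\cdot,v)$ has modulus at most $C\min(\lambda^nt,\theta^n)^\alpha$. So $\Delta_\phi(\cdot,v)$ is H\"older, and $\phi\in\Reg(\sigma,p)$. Stability under composition follows from $\Delta_{\phi\circ L}(x,v)=\Delta_\phi(Lx,Lv)$ and from $\sigma(Ct)\le C\sigma(t)$ for $C\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
The torus is a basic set, so let $\Lambda\ne\TT^2$. Then $\Lambda$ is totally disconnected. Otherwise it contains a small continuum whose projection to one of the two axes is a nondegenerate segment. The forward or backward iterates of this continuum are then close to longer and longer segments of irrational slope, and $\Lambda$ is dense.

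Next we enlarge $\Lambda$ to a locally maximal set; that this is possible is a theorem of Anosov~\cite{An}. Split $\Lambda$ into finitely many clopen pieces of small diameter, and take a small $r$ for which their open $r$-neighborhoods $O_j$ are disjoint. Let $O$ be the open set of points $x$ for which there is $y\in\Lambda$ such that $L^ix$ and $L^iy$ lie in the same $O_j$ for each $|i|\le N$. For large $N$, expansivity puts $O$ within $r/2$ of $\Lambda$.

The set $Y'=\bigcap_{n\in\mathbb Z}L^nO$ contains $\Lambda$ and is closed. Indeed, if $x_k\in Y'$ tend to $x$, then each $L^ix$ is within $r/2$ of $\Lambda$, so it lies in some $O_j$, and so does $L^ix_k$ for large $k$. Thus $Y'$ is locally maximal. By the spectral decomposition, the chain recurrent set of $L|_{Y'}$ is a finite disjoint union of basic sets. One of them contains the chain transitive set $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:convex}]
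Let $u^+$ equal $u$ on $\mathcal F$ and $b$ elsewhere. It is concave because $\mathcal F$ is a face, and lower semicontinuous because $\mathcal F$ is closed. Edwards' theorem~\cite{Edw} says that on a Choquet simplex, if an upper semicontinuous convex function lies below a lower semicontinuous concave one, then a continuous affine function lies between them. So there is a continuous affine $\tilde u$ on $\MM$ with $u\le\tilde u\le u^+$.

The functions $\mu\mapsto\int r\,d\mu$, with $r$ continuous, are uniformly dense among continuous affine functions on $\MM$. Replacing $r$ by $S_nr/n$ with $n$ large does not change these integrals, and brings the range of $r$ arbitrarily close to the range of the integrals. So we can write $\tilde u(\mu)=\sum_j\int r_j\,d\mu$ with $\sum\|r_j\|<\infty$. A long Birkhoff average of $\sum r_j$ is the required function.
\end{proof}

\end{document}
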